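# Hyeon's critical values from invariants of binary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Hassett–Keel principle, Hyeon derived the values at which the boundary divisors of the moduli space of stable hyperelliptic curves are contracted, together with a discrepancy formula and the final model. We prove these statements without that assumption and without intersection theory. The section rings are subrings of the ring of invariants of binary forms, and one explicit sum of squares settles each contraction. We also obtain Hyeon's matching Hilbert–Mumford indices from a single count that covers both tails and bridges.

## 1. Statements and prior work

We work over $\mathbb C$. Put $\alpha_2=1$ and, for $j\ge3$,
$$
\alpha_j=\frac{3j^2+10j-21}{8j^2-8j-4}\quad(j\text{ odd}),\qquad
\alpha_j=\frac{3j+16}{8j+8}\quad(j\text{ even}).
$$
Both theorems below are governed by the linear functions
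$$
c_j(\alpha)=\begin{cases}(j^2-j-\frac12)(\alpha-\alpha_j),&j\text{ odd},\\ (j^2-j-2)(\alpha-\alpha_j),&j\text{ even}.\end{cases}\tag{1}
$$

### The contractions

Let $g\ge2$, $n=2g+2$ and $X=\overline H_g=\overline M_{0,n}/\mathfrak S_n$. For $2\le k\le g+1$, let $B_k$ be the $\mathbb Q$-divisor on $X$ whose pullback to $\overline M_{0,n}$ is the reduced sum of the boundary divisors with $k$ points on one side. Following [Hy], put $L_\alpha=\sum r_kB_k$ for rational $\alpha$, where
$$
r_{2s}=\frac{13s(g+1-s)}{4g+2}+2(\alpha-2),\qquad
r_{2s+1}=\frac{13s(g-s)}{4g+2}+\frac{\alpha-2}{2}.
$$
In particular $r_2=2(\alpha-\alpha_*)$, where $\alpha_*=\frac{3g+8}{8g+4}$. For $\alpha_*<\alpha\le1$, consider the natural map
$$
\varphi_\alpha:X\dashrightarrow X(\alpha)=\operatorname{Proj}\bigoplus_m H^0(X,mL_\alpha),
$$
with $m$ running over sufficiently divisible integers.

Let $R=\bigoplus R_d$ be the ring of $SL_2$-invariants of binary forms of degree $n$, let $Y=\operatorname{Proj}R$, and let $f:X\to Y$ be the natural morphism.

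**Theorem A** ([Hy, Proposition 1], without its postulate). *We have $\alpha_2>\alpha_3>\dots>\alpha_{g+1}>\alpha_*$, and the following hold.*

1. *Let $\alpha_*<\alpha\le1$. For $3\le j\le g+1$, the map $\varphi_\alpha$ contracts $B_j$ if and only if $\alpha\le\alpha_j$. At the generic point of every other prime divisor it is a local isomorphism.*
2. *For $2\le j\le g+1$ and every rational $\alpha$,*
$$
\varphi_{\alpha_j}^*(\varphi_{\alpha_j})_*L_\alpha=\sum_{k=2}^j\binom k2r_2B_k+\sum_{k=j+1}^{g+1}r_kB_k .
$$
3. *For $\alpha_*<\alpha\le\alpha_{g+1}$, we have $X(\alpha)=Y$ and $\varphi_\alpha=f$.*

Hyeon's successive maps are $f_{g,j}=\varphi_{\alpha_j}\circ\varphi_{\alpha_{j-1}}^{-1}$, so part 3 identifies their composite with $f$.

"Contracts" means that the generic point is sent to a point of codimension at least two. Part 2 includes the assertion that the pullback is defined: the pushforward is $\mathbb Q$-Cartier at the image of the generic point of every prime divisor. Finite generation of the intermediate section rings is neither needed nor claimed.

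### The Hilbert–Mumford indices

Fix $j\ge5$ and put $\gamma=\gcd(2,j)$. For a monic polynomial $p$ of degree $j$, let $T_p$ be the curve $y^2=p(x)$, completed by a set $P$ of $\gamma$ smooth points at infinity. It has genus $i=\lfloor (j-1)/2\rfloor$.

Fix a reduced projective Gorenstein curve $D$ with $\gamma$ marked smooth points, also denoted $P$. Gluing nodally along $P$, consider:

- $C=D\cup_PT_{x^j}$, Hyeon's cuspidal tail ($j$ odd) or singular bridge ($j$ even);
- $C'=D\cup_PT_p$, which includes all his Weierstrass tails and hyperelliptic bridges;
- $C''$, any curve with a singularity $y^2=x^j$ whose normalization at that point is $(D,P)$.

As in [Hy], assume that $C$ is connected and bicanonically embedded. Let $\rho$ act trivially on $D$ and give $x,y$ the weights $2/\gamma$, $j/\gamma$.

Let $m$ be any positive integer for which the Hilbert point $[C]_m$ is defined, that is, for which $\operatorname{Sym}^mH^0(\omega_C^2)\to H^0(\omega_C^{2m})$ is onto. This holds for all large $m$.

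**Theorem B** ([Hy, Propositions 2 and 3]). *Put $q_j=\lfloor (j-1)^2/4\rfloor$ and write $m=\frac{3(2-\alpha)}{2(7-10\alpha)}$. Then*
$$
\mu([C]_m,\rho)=\frac{m-1}{3\gamma}\Big(2m(j-2)^2-(4m+3)q_j\Big)=\frac{17\alpha-8}{\gamma(7-10\alpha)^2}\,c_j(\alpha).\tag{2}
$$
*In suitable bicanonical coordinates,*
$$
\mu([C']_m,\rho)=\mu([C]_m,\rho),\qquad \mu([C'']_m,\rho^{-1})=-\mu([C]_m,\rho).\tag{3}
$$

For $j=2i+1$ and $j=2i+2$, formula (2) gives Hyeon's two expressions
$$
\tfrac13(m-1)\big((4i^2-8i+2)m-3i^2\big),\qquad
\tfrac16(m-1)\big(4i(i-1)m-3i(i+1)\big).
$$
As in [Hy], the index is extended polynomially to rational $m$. In the range $m>1$, equivalently $8/17<\alpha<7/10$, it has the sign of $\alpha-\alpha_j$. Thus $C$ and $C'$ are stable, strictly semistable or unstable with respect to $\rho$ according as $\alpha>\alpha_j$, $\alpha=\alpha_j$ or $\alpha<\alpha_j$. For $C''$ and $\rho^{-1}$ the order is reversed.

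The statements in [Hy] print $\rho$ for $C''$. The subgroup that degenerates $C''$ to $C$ is $\rho^{-1}$, as in [Hy, §3.2.1].

### Prior work and what is new

Hyeon and Lee [HL] treated the contractions of $B_3,B_4,B_5$. For general $j$, Hyeon [Hy] postulates a sequence of contractions. He then argues by induction, using intersections with vital curves [KM] and the class of the GIT polarization [AS]. Alper, Fedorchuk and Smyth [AFS] predict the same values from their modularity principle. I know of no earlier unconditional proof of Theorem A for all $j$.

The proof here uses no induction, no curve classes and no intermediate moduli spaces. Lemma 1 reads the coefficients $c_j$ and the final model directly from the section ring. Lemma 2 exhibits one invariant for each $j$, and this replaces the postulate. The idea of describing sections as invariants of binary forms with vanishing conditions comes from work of Igusa [Ig] and Tsuyumine [Ts] on modular forms.

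For Theorem B, Hyeon uses two projective parametrizations, two initial-ideal computations and local stable reduction [Ha]. The simplest earlier method I know is that of [AFS]. It computes weights on $H^0(\omega)$ and $H^0(\omega^2)$ for each parity, and passes to Hilbert points through relations among tautological classes. I borrow its idea of working with pluricanonical forms. The simplification is that one sum handles both parities and every $m$, so no tautological relations are needed. The degenerations used for (3) are known (see [GMP] and [TV] for general versions), and I write them out for completeness.

## 2. Proof of Theorem A

Let $\Delta\in R_{2(n-1)}$ be the discriminant, and let $X^\circ\subset X$ be the complement of the boundary. We use two classical facts.

- **[AL]** The morphism $f$ identifies $X^\circ$ with $\{\Delta\ne0\}$. It sends a general point of $B_k$ to the class of a general form with a $k$-fold root. Thus it contracts $B_k$ exactly when $k\ge3$. Since $Y$ is normal, $f$ is a local isomorphism at the generic point of $B_2$.
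- **[CH]** The divisor $L_1$ is ample. Indeed, $L_\alpha$ is the restriction of $13\lambda-(2-\alpha)\delta$, and $a\lambda-\delta$ is ample on $\overline M_g$ for $a>11$.

### 2.1. The coefficients

Put $\bar\alpha=\alpha-\frac38$ and $\sigma=(2-\alpha)/\bar\alpha$. For $\alpha>\frac38$, the parameter $\sigma$ decreases as $\alpha$ increases. Let $\epsilon_k$ be $0$ for even $k$ and $1$ for odd $k$. The definition of $r_k$ becomes
$$
\frac{r_k}{\bar\alpha}=(\sigma+1)\frac{k(n-k)}{n-1}-2\sigma+\epsilon_k\frac{\sigma-2}{2}.\tag{4}
$$
Hence $(n-1)r_2=2\bar\alpha(n-2-\sigma)$ and
$$
\binom k2r_2-r_k=\bar\alpha\Big((k-2)(k-\sigma)-\epsilon_k\frac{\sigma-2}2\Big)=c_k(\alpha).\tag{5}
$$
For $j\ge3$, the root $\alpha_j$ of $c_j$ therefore corresponds to
$$
\sigma_j=j-\epsilon_j\frac{j-2}{2j-3}\in\big(j-\tfrac12,\;j\big].\tag{6}
$$
Since $\alpha_3=9/11$ and $\alpha_*$ corresponds to $\sigma=n-2>g+1$, this proves the ordering in the theorem.

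For $\alpha>\alpha_*$ and $3\le k\le g+1$, set
$$
\theta_k(\alpha)=\frac{c_k(\alpha)}{(n-1)r_2}=\frac{(k-2)(k-\sigma)-\epsilon_k(\sigma-2)/2}{2(n-2-\sigma)}.\tag{7}
$$
This is a positive constant times $(\alpha-\alpha_k)/(\alpha-\alpha_*)$. So it increases with $\alpha$ and vanishes at $\alpha_k$.

### 2.2. The section ring

Write an invariant $F$ as a symmetric polynomial in the roots $x_1,\dots,x_n$ of a monic form. Define a valuation by
$$
\nu_k(F)=\operatorname{ord}_{t=0}F(tx_1,\dots,tx_k,x_{k+1},\dots,x_n).
$$
For example, $\Delta=\prod_{a<a'}(x_a-x_{a'})^2$ has $\nu_k(\Delta)=k(k-1)$.

**Lemma 1.** *For $\alpha>\alpha_*$ we have $X(\alpha)=\operatorname{Proj}R(\alpha)$, where*
$$
R(\alpha)=\bigoplus_d\{F\in R_d:\ \nu_k(F)\ge\theta_k(\alpha)\,d\ \text{ for }3\le k\le g+1\}.
$$

*Proof.* Let $m$ be sufficiently divisible. A regular function on $X^\circ$ is uniquely of the form $h=F/\Delta^{mr_2/2}$, with $F\in R[\Delta^{-1}]$ of degree $d=m(n-1)r_2$.

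For general $x_1,\dots,x_n$, the arc defining $\nu_k$ meets the corresponding boundary divisor of $\overline M_{0,n}$ transversally at a general point. So by (5), the coefficient of $B_k$ in $\operatorname{div}h+mL_\alpha$ is
$$
\nu_k(F)-m\binom k2r_2+mr_k=\nu_k(F)-mc_k.\tag{8}
$$
The function $h$ is a section of $mL_\alpha$ exactly when all these numbers are nonnegative. For $k=2$ this says that $F$ has no pole along $\Delta=0$, that is, $F\in R$. For $k\ge3$ it says that $\nu_k(F)\ge\theta_kd$. Thus the section ring is a Veronese subring of $R(\alpha)$. ∎

If $\alpha\le\alpha_{g+1}$, every $\theta_k$ is at most $0$, so $R(\alpha)=R$. **This proves part 3.**

### 2.3. One invariant for each critical value

**Lemma 2.** *For $3\le j\le g+1$ there is an invariant $s_j$ of degree $d>0$ such that*
$$
\nu_k(s_j)=0\quad(2\le k\le j),\qquad \nu_k(s_j)>\theta_k(\alpha_j)\,d\quad(j<k\le g+1).
$$

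*Proof.* Put $l=n-j$ and
$$
s_j=\sum_{|I|=j}\Bigg(\prod_{a\in I,\ a'\notin I}(x_a-x_{a'})^{l-1}\prod_{\substack{a<a'\\ a,a'\notin I}}(x_a-x_{a'})^{l-j}\Bigg)^{2},
$$
where $I$ runs over subsets of $\{1,\dots,n\}$. The sum is symmetric, and in each summand every root occurs in exactly $d=2l(l-1)$ differences. So $s_j$ is an invariant of degree $d$.

Set $x_1=\dots=x_j=0$, and give the other roots distinct nonzero real values. All summands are nonnegative, and the one with $I=\{1,\dots,j\}$ is positive. Hence $\nu_k(s_j)=0$ for $k\le j$.

Now let $j<k\le n/2$ and put $b=k-j$. A summand with $|I\cap\{1,\dots,k\}|=h$ has order
$$
2(l-1)h(k-h)+(l-j)(k-h)(k-h-1).
$$
This is concave in $h\in[0,j]$. Its value at $h=0$ exceeds its value at $h=j$ by $j(j-1)(n-2k)\ge0$. So its minimum is at $h=j$, which gives
$$
\frac{\nu_k(s_j)}d\ \ge\ \frac b{2l}\Big(k+(j-1)\frac{l-b}{l-1}\Big)\ \ge\ \frac k{2l}\Big(b+\frac{b(j-1)}{j-1+2b}\Big)\ \ge\ \frac k{2l}\Big(b+\frac12\Big).
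$$
The second inequality uses $l\ge j+2b$. The third uses $b(j-1)\ge j-1$ and $b(j-1)\ge2b$. On the other hand, (6), (7) and $k\le l$ give
$$
\theta_k(\alpha_j)<\frac{k-2}{2(l-2)}\Big(b+\frac12\Big)\le\frac k{2l}\Big(b+\frac12\Big).\qquad∎
$$

### 2.4. Proof of part 1

**Suppose $\alpha\le\alpha_j$.** The conditions defining $R(\alpha)$ are vacuous for $k\le j$, and $s_j$ satisfies the remaining ones strictly. So for every homogeneous $F\in R$ we have $s_j^NF\in R(\alpha)$ for large $N$. Therefore
$$
R(\alpha)[s_j^{-1}]=R[s_j^{-1}].
$$
Thus $X(\alpha)$ and $Y$ share the affine open set $U_j=\{s_j\ne0\}$, and $\varphi_\alpha=f$ on $f^{-1}(U_j)$. By Lemma 2, this preimage contains the generic points of $B_2,\dots,B_j$. So $\varphi_\alpha$ contracts $B_3,\dots,B_j$ and is a local isomorphism at the generic point of $B_2$.

**Suppose $\alpha>\alpha_j$.** We use a standard observation: if $L_\alpha\sim_{\mathbb Q}A+E$ with $A$ ample and $E$ effective, then $\varphi_\alpha$ is an open embedding away from $E$. To see this, clear denominators, let $e$ define $E$, and let $u$ run over sections of a very ample multiple of $A$, scaling $E$ accordingly. The sets $\{eu\ne0\}$ are affine and cover $X\setminus E$. Their coordinate rings are the degree-zero parts of the section ring localized at $eu$.

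By (8) and Lemma 2, a power of $s_j$ is a section of a multiple of $L_{\alpha_j}$ that vanishes along neither $B_j$ nor $B_2$. Now $L_\alpha$ is a convex combination of $L_{\alpha_j}$ and the ample divisor $L_1$, with positive weight on $L_1$. By the observation, $\varphi_\alpha$ is a local isomorphism at the generic points of $B_j$ and $B_2$.

**The interior.** Choose a rational $\alpha'$ with $\alpha_*<\alpha'<\min(\alpha,\alpha_3)$. At $\alpha'$, formula (4) gives $r_k\ge r_2>0$, so $L_{\alpha'}$ is effective and supported on the boundary. The same observation, applied with $L_{\alpha'}$ and $L_1$, shows that $\varphi_\alpha$ embeds $X^\circ$. ∎

### 2.5. Proof of part 2

The case $j=2$ is trivial because $L_1$ is ample. Let $j\ge3$ and $\varphi=\varphi_{\alpha_j}$. By part 1, only the coefficients of $B_3,\dots,B_j$ can change. We compute them over $U_j$, where $\varphi=f$.

For $k>j$, the section given by $s_j$ vanishes along $B_k$, by (8) and Lemma 2. So the image of $B_k$ misses $U_j$, and $\varphi_*L_\alpha=r_2\,\varphi_*B_2$ on $U_j$.

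Consider the $\mathbb Q$-Cartier divisor
$$
H=\frac1{2d}\operatorname{div}\big(\Delta^d/s_j^{2(n-1)}\big)\quad\text{on }U_j,\qquad d=\deg s_j .
$$
For $k\le j$ we have $\nu_k(\Delta)=k(k-1)$ and $\nu_k(s_j)=0$. Hence $f^*H=\sum_{k=2}^j\binom k2B_k$ on $f^{-1}(U_j)$. Pushing forward gives $H=\varphi_*B_2$. So $\varphi_*L_\alpha=r_2H$ on $U_j$, and its pullback has coefficient $\binom k2r_2$ along $B_k$ for $k\le j$. ∎

## 3. Proof of Theorem B

We use Hyeon's normalization of the index. Given a weighted basis of $H^0(\omega^2)$, let $w_m$ be the least total weight of a set of degree-$m$ monomials that forms a basis of $H^0(\omega^{2m})$. Since $h^0(\omega^{2m})=(4m-1)(g-1)$ on a curve of genus $g$, the index is
$$
\mu=\frac{m(4m-1)}3\,w_1-w_m.\tag{9}
$$
Adding a constant to all weights does not change $\mu$, so we need not shift them to have sum zero. For a curve fixed by $\rho$, the number $w_m$ is simply the total weight of $H^0(\omega^{2m})$.

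### 3.1. The count

Let $T=T_{x^j}$, so that $\omega_C|_T=\omega_T(P)$. The form $dx/y$ generates this sheaf on the affine part, and $dx/x$ generates it near $P$. At each point of $P$, the functions $x$ and $y$ have poles of orders equal to their weights.

Put $N=2m(j-2)$. It follows that
$$
x^ay^e(dx/y)^{2m}\qquad(a\ge0,\ e\in\{0,1\})
$$
has order $(N-2a-je)/\gamma$ at each point of $P$, and that its weight is the negative of this order.

The monomials of positive order form a basis of the sections of $\omega_C^{2m}$ that vanish on $D$. Indeed, that space splits under $y\mapsto-y$, and for fixed $e$ the monomials have distinct orders. The action on sections over $D$ is trivial, so these monomials carry all the nonzero weights.

Write $z_+=\max(z,0)$. Using $\sum_{a\ge0}(M-2a)_+=\lfloor (M+1)^2/4\rfloor$ for $M\ge0$, and the fact that $N$ is even, we get
$$
-\gamma w_m=\sum_{a\ge0}(N-2a)_++\sum_{a\ge0}(N-j-2a)_+=m(2m-1)(j-2)^2+q_j .
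$$
Substituting in (9) gives the first equality of (2). For the second, substitute
$$
m-1=\frac{17\alpha-8}{2(7-10\alpha)},\qquad 2m=\frac{3(2-\alpha)}{7-10\alpha},\qquad 4m+3=\frac{3(11-12\alpha)}{7-10\alpha},
$$
and note that (1) can be written as $2c_j=(2-\alpha)(j-2)^2-(11-12\alpha)q_j$.

### 3.2. The two degenerations

Suppose $\mathcal C\to\operatorname{Spec}\mathbb C[t]$ is a flat proper family of Gorenstein curves with $\mathcal C_0=C$. Suppose also that $\rho$ extends to $\mathcal C$, with $t$ of weight $\pm1$. We claim that, in suitable coordinates,
$$
\mu([\mathcal C_1]_m,\rho^{\pm1})=\pm\mu([C]_m,\rho).\tag{10}
$$

After inverting $\rho$ if necessary, assume that $t$ has weight $1$. By openness and equivariance, every fibre has $\omega^2$ very ample and $H^1(\omega^{2m})=0$. So $H^0(\mathcal C,\omega^{2m})$ is a free graded $\mathbb C[t]$-module whose formation commutes with restriction to fibres.

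Lift an eigenbasis of $H^0(\omega_C^2)$ to homogeneous sections on $\mathcal C$. By the graded Nakayama lemma, a monomial basis of $H^0(\omega_C^{2m})$ lifts to a basis of the module, and so gives a monomial basis on $\mathcal C_1$. Any other monomial basis on $\mathcal C_1$ has determinant $ct^k$ relative to this one, with $c\neq0$ and $k\ge0$. Its total weight is therefore larger by $k$. Thus $w_m$ is the same for $\mathcal C_1$ and $C$, which proves (10).

**For $C'$,** glue $D\times\mathbb A^1$ along $P\times\mathbb A^1$ to the completed family
$$
y^2=t^{2j/\gamma}\,p(x/t^{2/\gamma}).
$$
Here $t$ has weight $1$, and the fibres at $t=0$ and $t=1$ are $C$ and $C'$.

**For $C''$,** choose an analytic coordinate $u$ on $D$ at each point of $P$ so that the singularity is parametrized by $(u^2,u^j)$ for odd $j$, or by $(u,\pm u^{j/2})$ on its two branches for even $j$. Give $t$ weight $-1$, and blow up $P\times\{0\}$ in $D\times\mathbb A^1$. Along the strict transform of $P\times\mathbb A^1$, the function $v=u/t$ is a fibre coordinate of weight $1$.

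Along this strict transform, replace the structure sheaf by the subsheaf of functions of $t,x,y$, where
$$
(x,y)=(v^2,v^j)\quad\text{or}\quad(x,y)=(v,\pm v^{j/2}),
$$
identifying the two sections in the even case. This pinching is equivariant. It is algebraic because it depends only on a finite jet of $u$. Near the pinched section the family is analytically $\{y^2=x^j\}\times\mathbb A^1$, so it is flat and Gorenstein. Its fibre at $t=1$ is $C''$. Its fibre at $t=0$ is $D$ with the pinched exceptional lines attached, which is $C$ with the action $\rho$.

Applying (10) to these two families gives (3). ∎
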